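\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Final velocities in the N-body problem]
{Continuity of the final velocities in the N-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
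\subjclass{70F10, 70F07, 70F16}
\keywords{Final velocity, expansive motion, partially hyperbolic motion}
\begin{abstract}
We prove that the final velocities of the Newtonian N-body problem are
lower semicontinuous for the convex order, and deduce that Chazy's
continuity theorem for hyperbolic motions holds for all expansive motions.
We also prove a conjecture of Burgos: for $N\ge4$ and arbitrary masses, the
final velocities are discontinuous at some partially hyperbolic motions.
\end{abstract}
\maketitle

\section{Introduction}
Let $m_1,\ldots,m_N$ be positive masses, and give the configuration space
$(\R^d)^N$ the inner product $\langle x,y\rangle=\sum m_i\,x_i\cdot y_i$,
with norm $\|\cdot\|$. On the set $\Omega$ of configurations without
collisions, Newton's equation is
\[\ddot x=\nabla U(x),\qquad U(x)=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|}.\]
By a \emph{motion} we mean a solution $x:[0,\infty[\,\to\Omega$. Let $\cC$
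be the set of motions that have a \emph{final velocity}
\[a(x)=\lim_{t\to\infty}\frac{x(t)}t\in(\R^d)^N,\]
with the topology of convergence of initial conditions. By a theorem of
Marchal and Saari \cite{MS}, the only motions left out are the
superhyperbolic ones, for which $\|x(t)\|/t\to\infty$. Bodies with equal
components of $a(x)$ are said to belong to the same \emph{cluster}.

\begin{definition}
A motion $x\in\cC$ is \textsl{expansive} if all mutual distances tend to
infinity, and \textsl{hyperbolic} if $a(x)\in\Omega$. It is
\textsl{partially hyperbolic} if it is not hyperbolic, it has at least two
clusters, and the distances inside each cluster are of order $t^{2/3}$.
\end{definition}

Chazy \cite{C} proved that hyperbolic motions form an open set on which
the map $a$ is continuous. A modern proof is in \cite[Lemma 4.1]{MV}, and
by \cite{DMMY} the map is analytic there. These results use that all
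mutual distances grow linearly, and they say nothing at the boundary of
that open set.

The boundary appears when one takes limits of the hyperbolic geodesic rays
of Maderna and Venturelli \cite{MV}. In this way Burgos \cite{B} obtained
partially hyperbolic motions, but could not identify their final velocity.
He conjectured that in general Chazy's continuity does not extend to $\cC$.
He also conjectured that along a sequence in $\cC$ converging to a partially
hyperbolic motion, the final velocities can have several limit points.
Later work has dealt with geodesic rays: they are expansive \cite{BM},
their final velocity can be prescribed even if it has collisions \cite{PT},
and their initial conditions form a closed set \cite{YZ}. The following
theorem needs no minimizing property, and holds for all masses.

\begin{main}
Let $x^n\to x$ in $\cC$, and put $a=a(x)$, $a^n=a(x^n)$.
\begin{enumerate}[(a)]
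\item Every limit point $b$ of $(a^n)$ satisfies
\begin{equation}\label{order}
\sum_{i=1}^Nm_i\varphi(b_i)\ge\sum_{i=1}^Nm_i\varphi(a_i)
\end{equation}
for all convex $\varphi:\R^d\to\R$. Moreover $\|b\|>\|a\|$ unless $b=a$.
\item If the motions $x^n$ are expansive, then $a^n\to a$.
\item If no cluster of $x$ has more than two bodies, then $a^n\to a$.
\end{enumerate}
In the opposite direction:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item For $N\ge3$, $d\ge2$ and any masses, there is a sequence
$x^n\to x$ in $\cC$ with $a(x^n)\to b\ne a(x)$. Along $x$ the distances
between the first three bodies are of order $t^{2/3}$, and all other mutual
distances are of order $t$.
\end{enumerate}
\end{main}

For $N\ge4$ the motion $x$ in (d) is partially hyperbolic. Thus $a$ is
discontinuous on $\cC$, and the sequence $x^1,x,x^2,x,\ldots$ has the
property conjectured in \cite{B}. By (c), no such sequence exists for
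$N=3$. By (b), it can never consist of hyperbolic motions: the restriction
of $a$ to the closure in $\cC$ of the hyperbolic motions is continuous. (So,
by Tietze's theorem, the restriction to hyperbolic motions has continuous
extensions to $\cC$, although $a$ is not one of them.) In particular (b)
identifies the final velocity of the motions built in \cite{B}. We do not
decide whether every expansive motion with a cluster of three or more
bodies is a point of discontinuity.

\section{Preliminaries}
We first collect the classical results that we need.

\begin{theorem}\cite{MS}\label{MS}
For every motion, either $\|x(t)\|/t\to\infty$ or there is a configuration
$a$ with $x(t)=ta+O(t^{2/3})$.
\end{theorem}

A \emph{regularized solution} is a planar solution continued, as in
\cite{LC}, through the collisions at which exactly one mutual distance
vanishes. On compact time intervals its positions, and its velocities away
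from the collision times, depend continuously on the initial condition and
on an added smooth force. The Kepler energy of the colliding pair and the
derivative of the moment of inertia are continuous at a collision. The
initial conditions leading to collisions have measure zero \cite{S}.

For the planar three-body problem we use McGehee's coordinates
\cite{Mc,Mo}. Let $E=\{q\in\C^3:\sum m_iq_i=0\}$, let $V$ be the potential
of the three bodies, and put
\[r=\|q\|,\qquad J=\langle iq,\dot q\rangle,\qquad
h=\tfrac12\|\dot q\|^2-V(q).\]
The \emph{shape} $\si=\C q$ belongs to the sphere $P(E)$, which we endow
with the quotient metric of $\{r=1\}$. The function $W(\si)=rV(q)$ has five
critical points. Two are the equilateral shapes, where $W$ takes its
minimum $W_0$. The other three are collinear, one for each choice of the
middle body. Define the time $\tau$ by $dt=r^{3/2}d\tau$, write a prime for
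$d/d\tau$, and let
\[v=r^{1/2}\dot r,\qquad \om=r^{-1/2}J,\qquad w=\si'.\]
The equation $\ddot q=\nabla V(q)+f$ becomes $r'=rv$ together with
\begin{equation}\label{mcg}
\begin{aligned}
v'&=\tfrac12v^2+\om^2+|w|^2-W+f_1,\\
\om'&=-\tfrac12v\om+f_2,\\
\nabla_\tau w&=-(\tfrac12v+2i\om)w+\nabla W+f_3,
\end{aligned}
\end{equation}
where $|f_k|\le r^2\|f\|$. We also have
\begin{equation}\label{energy}
v^2+\om^2+|w|^2=2W+2rh,\qquad r^2\ddot r=\om^2+|w|^2-W+f_1.
\end{equation}
When $f=0$ and $h=0$, system \eqref{mcg} is a vector field on the five
dimensional manifold
\[\Sigma=\{(\si,w,v,\om):v^2+\om^2+|w|^2=2W(\si)\}.\]
Its orbits are the zero energy solutions up to rotation and scaling. Along
them $v'=\frac12(\om^2+|w|^2)$, so $v$ is nondecreasing.

\begin{theorem}\cite{C,SM}\label{three}
Let $q$ be a regularized solution of the three-body problem with $h=0$.
\begin{enumerate}[(a)]
\item If $q$ does not end in triple collision, it exists for all future
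time. Then either $q(t)/t$ has a nonzero limit, or $\si$ tends to a
critical point $\bar\si$ of $W$ and $v\to\sqrt{2W(\bar\si)}$.
\item If $q$ starts from a triple collision, then $\si$ tends to a critical
point $\bar\si$ at the collision and $v\to\sqrt{2W(\bar\si)}$. If $\bar\si$
is collinear, the bodies move on a fixed line.
\end{enumerate}
\end{theorem}
In the first alternative of (a) we say that $q$, or any point of its orbit
in $\Sigma$, \emph{escapes}.

For quadratic $\varphi$, the next construction is due to Graf \cite{G};
see also \cite{D}.

\begin{proposition}\label{graf}
Let $\varphi\in C^2(\R^d)$ satisfy $c_1\le D^2\varphi\le c_2$ with
$c_1>0$, and put $\Phi(y)=\sum m_i\varphi(y_i)$. For each $\ep>0$ there are
a smooth convex function $G$ on $(\R^d)^N$ and a constant $K$ such that
\[|G-\Phi|\le\ep,\qquad |\langle\nabla G,\nabla U\rangle|\le K
\quad\text{on }\Omega.\]
\end{proposition}
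\begin{proof}
For a partition $P$ of $\{1,\ldots,N\}$, let $\Pi_P$ be the orthogonal
projection that moves each body to the center of mass of its block. The
vector $\nabla\Phi(\Pi_Py)$ lies in the image of $\Pi_P$, so Taylor's
formula gives
\begin{equation}\label{taylor}
c_1\|y-\Pi_Py\|^2\le2\big(\Phi(y)-\Phi(\Pi_Py)\big)\le c_2\|y-\Pi_Py\|^2.
\end{equation}
Given $\lam>0$ and $B>1$, set $\de_0=0$, $\de_{l+1}=B(\de_l+\lam^2)$, and
\[G_0(y)=\max_P\,\big[\Phi(\Pi_Py)+\de_{N-\#P}\big].\]
This function is convex and $\Phi\le G_0\le\Phi+\de_{N-1}$.

Suppose that $P$ attains the maximum at $y$, and let $l=N-\#P$. Comparison
with the partition into singletons gives $\|y-\Pi_Py\|^2\le2\de_l/c_1$.
Assume that $|y_i-y_j|<2\lam$ and that $i,j$ lie in different blocks. The
centers of these blocks are then at distance $O(\lam+\sqrt{\de_l})$. By
\eqref{taylor}, merging the two blocks lowers $\Phi(\Pi_Py)$ by at most
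$C(\de_l+\lam^2)$, where $C$ depends only on $c_1,c_2$ and the masses. It
raises the added constant by at least $(B-1)(\de_l+\lam^2)$. We fix
$B>C+1$, which makes this impossible. Thus on $\{|y_i-y_j|<2\lam\}$ only
partitions joining $i$ and $j$ attain the maximum.

Wherever $G_0$ is differentiable, $\nabla G_0(y)=\nabla\Phi(\Pi_Py)$ for a
maximizing $P$. Hence $\nabla G_0-\nabla\Phi$ is bounded, and the
components $i$ and $j$ of $\nabla G_0$ agree on $\{|y_i-y_j|<2\lam\}$. Let
$G$ be the convolution of $G_0$ with a smooth even probability density
supported in $\{\max|y_k|<\lam/2\}$. For small $\lam$ we have
$|G-\Phi|\le\ep$. The difference $g_{ij}=(\nabla G)_i-(\nabla G)_j$
vanishes when $|y_i-y_j|\le\lam$, and it is $O(1+|y_i-y_j|)$. Therefore
\[\langle\nabla G,\nabla U\rangle(y)
=-\sum_{i<j}m_im_j\frac{g_{ij}\cdot(y_i-y_j)}{|y_i-y_j|^3}\]
is bounded.
\end{proof}

Fix an equilateral shape $\si_0$ and let $v_0=\sqrt{2W_0}$. The points
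$L^\pm=(\si_0,0,\pm v_0,0)$ are rest points in $\Sigma$. Lagrange's
parabolic solution gives the orbit
\[\Gamma=\{\si=\si_0,\ w=0,\ v^2+\om^2=v_0^2,\ \om>0\}\]
from $L^-$ to $L^+$. This connection and its transversality were studied
by Moeckel \cite{Mo} and by Hu and Ou \cite{HO}. We give a direct proof of
what we need.

\begin{proposition}\label{lagrange}
The following hold for all masses.
\begin{enumerate}[(a)]
\item The points $L^\pm$ are hyperbolic. The unstable manifold $\cU^-$ of
$L^-$ is locally a graph over $(\si,\om)$. The unstable manifold $\cU^+$ of
$L^+$ lies in $\{\om=0\}$ and is locally a graph over $\si$.
\item $\cU^+$ is contained in the closure of $\cU^-\cap\{\om>0\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $c\in E$ be a unit vector with shape $\si_0$ and side $\ell$, and let
$u\in E$ be a unit vector orthogonal to $\C c$. We use the chart
$\xi\mapsto\C(c+\xi u)$. Write $m=m_1+m_2+m_3$ and $q_{jk}=q_j-q_k$. On $E$
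we have $\|q\|^2=\sum_{j<k}m_jm_k|q_{jk}|^2/m$, so $W_0=m/\ell^3$. Expanding
$\|q\|V(q)$ we find $\Hess W(\si_0)=W_0M$, where
\[M\xi\cdot\xi=3\sum_{j<k}\frac{m_jm_k}m
\Big((\xi u_{jk})\cdot\frac{c_{jk}}\ell\Big)^2.\]
The trace of $M$ is $3\|u\|^2=3$. If $M\xi\cdot\xi=0$, then $\xi u$ is an
infinitesimal rotation of the triangle $c$, so $\xi=0$. Multiplying $u$ by
a unit complex number, we may assume
$M=\operatorname{diag}(\mu_1,\mu_2)$, with $\mu_k>0$ and $\mu_1+\mu_2=3$.

In the coordinates $(\si,w,\om)$, the linearization at $L^\pm$ is
\[\om'=\mp\tfrac12v_0\om,\qquad \xi''\pm\tfrac12v_0\xi'=W_0M\xi.\]
Each $\mu_k$ gives one positive and one negative exponent, and (a) follows.
The negative exponents of the equation for $\xi$ at $L^+$ are less than
$-v_0/2$, and its positive exponents at $L^-$ are greater than $v_0/2$.

We now show that $\cU^-$ and the stable manifold of $L^+$, both of
dimension three, are transverse along $\Gamma$. Parametrize $\Gamma$ by
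\[v=\frac{v_0s}{\sqrt{1+s^2}},\qquad\om=\frac{v_0}{\sqrt{1+s^2}},\qquad
s'=\frac{v_0}2\sqrt{1+s^2}.\]
By \eqref{mcg}, the shape component of a solution of the variational
equation satisfies
\begin{equation}\label{jacobi}
\big((1+s^2)\xi_s\big)_s+4i\xi_s=2M\xi.
\end{equation}
Suppose that the solution is tangent to both manifolds. Then $\xi$ and
$\xi'$ tend to zero at both ends. As $|s|$ is of order $e^{v_0|\tau|/2}$,
the bounds on the exponents give $\xi=O(|s|^{-1})$ and $\xi_s=O(s^{-2})$.
This justifies the integrations by parts below.

Let $Y=\operatorname{diag}(y_1,y_2)$ with
$y_k=\frac12(1+\sqrt{1+8\mu_k})$, so that $Y^2-Y=2M$. Since $0<\mu_k<3$,
strict concavity gives $y_k>1+\frac23\mu_k$. Hence $\beta=4/(y_1+y_2)<1$.
Integration by parts yields
\[\int2s\xi_s\cdot Y\xi=-\int Y\xi\cdot\xi,\qquad
2\beta\int i\xi_s\cdot Y\xi=4\int i\xi_s\cdot\xi.\]
Taking the scalar product of \eqref{jacobi} with $\xi$, we get
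\begin{align*}
0&=\int_\R\big[(1+s^2)|\xi_s|^2-4i\xi_s\cdot\xi+2M\xi\cdot\xi\big]\,ds\\
&=\int_\R\big[\,|(s-i\beta)\xi_s+Y\xi|^2+(1-\beta^2)|\xi_s|^2\big]\,ds.
\end{align*}
Thus $\xi=0$ and the solution is tangent to $\Gamma$. This proves
transversality, and (b) follows from the inclination lemma \cite{PM}.
\end{proof}

\section{Proof of the result}
The computation in the first lemma is the one by which Derezi\'nski
\cite{D} obtains the existence of final velocities.

\begin{lemma}\label{mono}
Let $G$ and $K$ be as in Proposition \ref{graf}. Then $G\circ a$ is lower
semicontinuous on $\cC$, and for $x\in\cC$ and $t\ge T>0$,
\begin{equation}\label{upper}
G\Big(\frac{x(t)}t\Big)\le
\max\Big\{G\Big(\frac{x(T)}T\Big),\ G(a(x))+\frac KT\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
Put $y=x(t)/t$ and $F(t)=tG(y)$. Then
\begin{align*}
\dot F&=G(y)+\langle\nabla G(y),\dot x-y\rangle,\\
\ddot F&=\frac1tD^2G(y)(\dot x-y,\dot x-y)
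+\frac1{t^2}\langle\nabla G(y),\nabla U(y)\rangle\ge-\frac K{t^2}.
\end{align*}
So $\dot F-K/t$ is nondecreasing. Its limit equals that of $F(t)/t$, that
is,
\begin{equation}\label{sup}
G(a(x))=\sup_{t>0}\Big[\dot F(t)-\frac Kt\Big].
\end{equation}
For fixed $t$ the bracket is continuous on $\cC$, which gives the first
claim. By \eqref{sup} we have $\dot F\le G(a(x))+K/T$ on $[T,\infty[$, and
integration gives \eqref{upper}.
\end{proof}

To prove part (a) of the Theorem, pass to a subsequence with $a^n\to b$.
Lemma \ref{mono} gives $G(b)\ge G(a)$. Letting $\ep\to0$ we obtain
\eqref{order} for the functions $\varphi$ of Proposition \ref{graf}. Any
convex function is a uniform limit of these on a given ball: extend it from
the ball to a Lipschitz convex function, mollify, and add a small multiple
of $|\cdot|^2$. So \eqref{order} holds in general, and $\|b\|\ge\|a\|$.

Suppose that $\|b\|=\|a\|$. Let $\Pi=\Pi_P$, where $P$ is the partition
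into clusters of $x$. Since $\Pi$ annihilates the forces inside the
clusters, there are $\rho,C>0$ such that every motion $z$ satisfies
\begin{equation}\label{external}
\|\Pi\ddot z(t)\|\le Ct^{-2}\quad\text{whenever }\|z(t)/t-a\|\le\rho.
\end{equation}
In particular $\Pi\dot x(t)\to a$. Given a small $\ep>0$, take $G$ and $K$
for $\Phi=\|\cdot\|^2$, and choose $T$ with
\[\frac{K+C}T<\ep,\qquad\Big\|\frac{x(T)}T-a\Big\|<\ep,\qquad
\|\Pi\dot x(T)-a\|<\ep.\]
For large $n$ the same inequalities hold for $x^n$, and
$\|a^n\|^2<\|a\|^2+\ep$. Put $y(t)=x^n(t)/t$. By \eqref{upper},
$\|y(t)\|^2\le\|a\|^2+O(\ep)$ for all $t\ge T$. As long as
$\|y-a\|\le\rho$, \eqref{external} gives $\|\Pi y-a\|\le2\ep$, and hence
\[\|y-a\|^2=\|y\|^2-\|a\|^2-2\langle\Pi y-a,a\rangle\le C'\ep,\]
where $C'$ depends only on $a$. If $C'\ep<\rho^2$, this bound persists for
all $t\ge T$. Therefore $\|b-a\|^2\le C'\ep$, and $b=a$.

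Part (b) follows from the Lagrange--Jacobi identity
$\frac{d^2}{dt^2}\|x\|^2=4H+2U(x)$, where $H$ is the energy. It shows that
$\|a(x)\|^2\ge2H(x)$ on $\cC$, with equality for expansive motions. Thus
$\|a^n\|^2=2H(x^n)\to2H(x)\le\|a\|^2$. The sequence $(a^n)$ is bounded, and
by (a) its only limit point is $a$.

\medskip
Next, let $P$ be a partition into singletons and pairs. We write $X_A$ for
the center of mass of a block $A$. For a pair $\{i,j\}\in P$ we put
\[z=x_i-x_j,\qquad\mu=m_i+m_j,\qquad e=\tfrac12|\dot z|^2-\mu/|z|.\]
Consider the following open condition on the state, required for all
blocks $A\ne B$ and all pairs:
\begin{equation}\label{sep}
\inf_{s\ge0}\frac{|X_A-X_B+s(\dot X_A-\dot X_B)|}{D+\ka s}>1,\qquad
|z|<\ep D,\qquad e<\te.
\end{equation}
The next lemma applies both to ordinary and to regularized solutions.

\begin{lemma}\label{pairs}
Let $0<\ka\le1$, $0<\ep\le\ka/8$ and $\te=\ep^2\ka^2/8$.
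\begin{enumerate}[(a)]
\item There is $D_0$ such that, if \eqref{sep} holds at time $t_0$ with
$D\ge D_0$, then at all later times of existence
\[|\dot X_A(t)-\dot X_A(t_0)|\le\ep,\qquad|z|\le\ep\rho,\qquad
|X_A-X_B|\ge\rho/2,\]
where $\rho=D+\ka(t-t_0)$. If $P$ has at most one pair, a regularized
solution satisfying these hypotheses exists for all $t\ge t_0$.
\item Suppose that $x(t)/t\to a$, that the clusters of $x$ are the blocks
of $P$, and that their velocities satisfy $|a_A-a_B|\ge3\ka$. Then there
are arbitrarily large times $t_0$ at which $|\dot X_A-a_A|<\ep$ and
\eqref{sep} holds with $D=\ka t_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider an interval starting at $t_0$ on which the first two
inequalities hold and $e\le2\te$. There $|X_A-X_B|\ge3\rho/4$, and bodies of
different blocks are at distance at least $\rho/2$. Hence
$|\ddot X_A|\le C\rho^{-2}$ and
\[\ddot z=-\mu z/|z|^3+g,\qquad|g|\le C|z|\rho^{-3}.\]
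For $D\ge1$ we have
$|z||\dot z|\le(4\te|z|^2+2\mu|z|)^{1/2}\le C\rho$, so
$|\dot e|=|\dot z\cdot g|\le C\rho^{-2}$. Thus $\dot X_A$ and $e$ vary by at
most $C/(\ka D)$, which is less than $\te$ for large $D$. At a time when
$|z|=\ep\rho$ we have
\[|\dot z|\le\Big(4\te+\frac{2\mu}{\ep D}\Big)^{1/2}<\ep\ka=\ep\dot\rho\]
for large $D$. So none of the assumed inequalities can be the first to
fail. With a single pair, the only possible singularities are collisions of
that pair. They cannot accumulate, since $e$ is bounded and
\begin{equation}\label{zz}
\frac{d^2}{dt^2}|z|^2=4e+\frac{2\mu}{|z|}+2z\cdot g
\end{equation}
is positive for small $|z|$.

(b) We have $\ddot X_A=O(t^{-2})$, so $\dot X_A\to a_A$. Also $z=o(t)$. All
the requirements except $e<\te$ therefore hold for large $t_0$. If
$e\ge\te$ for all large $t$, then \eqref{zz} and $z\cdot g\to0$ would make
$|z|$ grow at least linearly. Hence each pair has $\liminf e\le0$, because
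this argument works for any positive $\te$. Finally,
$|\dot e|\le Ct^{-2}(1+|e|)^{1/2}$ shows that $e$ converges. So $e<\te$ for
all pairs and all large $t_0$.
\end{proof}

Under the hypothesis of part (c) of the Theorem, fix $\ka$ as in Lemma
\ref{pairs}(b) and take a time $t_0\ge D_0/\ka$ given by it. The open
conditions at time $t_0$ hold for $x^n$ when $n$ is large. Lemma
\ref{pairs}(a) gives $|a^n_i-a_i|\le3\ep$ for all $i$, which proves (c).
The same argument, applied to regularized solutions, shows that the
escaping points form an open subset of $\Sigma$.

\medskip
It remains to prove part (d). Three bodies will expand almost
homothetically for a long time, fall back, and then follow an orbit given
by the next proposition.

\begin{proposition}\label{escape}
Some point of $\cU^-\cap\{\om>0\}$ escapes.
\end{proposition}
\begin{proof}
By openness and Proposition \ref{lagrange}(b), it is enough to find an
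escaping point in $\cU^+$. Suppose there is none. Let $S$ be the part of
the local unstable manifold of $L^+$ lying over a small circle around
$\si_0$. For $p\in S$, let $\si_p(t)$ be the shape of the regularized
solution starting at $p$ with $r=1$. Along these solutions $v>v_0$. So
there is no triple collision, and $W\ge v^2/2>W_0$. The loops
$p\mapsto\si_p(t)$ thus avoid both equilateral shapes. They depend
continuously on $t$, so none of them is contractible in the complement of
these two shapes.

By Theorem \ref{three}(a), each $\si_p(t)$ tends to a collinear critical
point, and $v$ is bounded uniformly in $p$. Choose small disjoint closed
discs centered at the three collinear critical points. Fix $p$, let
$\bar\si$ be the limit of $\si_p$, and let $\Delta$ be the disc around it.
Take $T$ such that $\si_p(t)$ is interior to $\Delta$ for $t\ge T$. We
claim that the same holds for all points of $S$ near $p$.

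Otherwise there are $p_n\to p$ whose shapes reach $\partial\Delta$ at a
first time $t_n>T$. The length of $[T,t_n]$ in the time $\tau$ tends to
infinity. A subsequence of the states at the times $t_n$ converges to a
point $\bar p\in\Sigma$ over $\partial\Delta$. The backward orbit of
$\bar p$ stays over $\Delta$ and has $v\ge v_0$. It therefore comes from a
triple collision, with limit shape $\bar\si$. By Theorem \ref{three}(b) this
solution is collinear. Its shape is not constant, so
$v>\sqrt{2W(\bar\si)}$ at $\bar p$. Regularized collinear solutions
preserve the order of the bodies, and $\bar\si$ is the only critical shape
with this order. This excludes the second alternative of Theorem
\ref{three}(a), so $\bar p$ escapes. By openness $p_n$ escapes for large
$n$, contrary to our assumption.

The claim and the compactness of $S$ imply that for large $t$ the loop
$p\mapsto\si_p(t)$ lies in one of the three discs. This is a contradiction.
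\end{proof}

We work in a plane $\C\subset\R^d$, and fix the constants in the following
order. Let $\D$ be the closed disc of radius $\de$ around $\si_0$, and let
$\varrho=\frac12\dist(\cdot,\si_0)^2$. The number $\de$ is small and
depends only on the masses. In particular, on $\D$ we have
\[W\le2W_0,\qquad\Hess\varrho\ge\tfrac12,\qquad
\nabla\varrho\cdot\nabla W\ge2c_0\varrho,\]
with $c_0>0$ independent of $\de$. We also require that every backward
orbit in $\Sigma$ along which
\begin{equation}\label{box}
\si\in\D,\qquad|w|\le2\sqrt\de,\qquad|\om|\le2\de,\qquad v<0
\end{equation}
lie on the local graph $\cU^-$ of Proposition \ref{lagrange}(a).

By Proposition \ref{escape}, this graph contains an escaping point $p_*$
with $\si_*$ interior to $\D$ and $0<\om_*<\de$. Put
\[R=\om_*^{-2},\qquad\eta_0=W_0/(8R),\]
and let $q_*$ be a regularized solution starting at $p_*$ with $r=R$. Its
angular momentum is $1$. Let $P$ consist of the clusters of $q_*$ and the
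singletons $\{4\},\ldots,\{N\}$. Choose $\ka$ for $q_*$ as in Lemma
\ref{pairs}(b), let $\ep=\ka/8$, and take $D_0$ for the $N$ bodies. There
is $T$ such that the three bodies of $q_*$ satisfy \eqref{sep} at time $T$
with $D=\ka T\ge D_0$.

By continuous dependence, the initial state of $q_*$ has a rotation
invariant open neighborhood $\cO$ with the following property. If a
regularized solution of $\ddot q=\nabla V+f$ is in $\cO$ at time $t_1$, and
$f$ is small enough on $[t_1,t_1+T]$, then it satisfies \eqref{sep} at time
$t_1+T$, with $X_A$ and $\dot X_A$ bounded by a fixed constant.

The last constant is a large number $\La$. From now on $C$ denotes
constants independent of $\La$. For
$(\varsigma,\eta)\in\D\times[-\eta_0,\eta_0]$, consider this initial
condition of the $N$-body problem. Body $j\ge4$ has position and velocity
$(j-3)\La$. The center of mass of the first three bodies is at rest at the
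origin, and their configuration $q\in E$ relative to it has
\[r=2R,\quad\si=\varsigma,\quad w=0,\quad J=1,\quad h=\eta,\quad v>0.\]
We fix the rotation by taking $q(0)$ to be a positive multiple of
$c+\xi u$. Then $\ddot q=\nabla V(q)+f$, where $f$ is the tidal force of
the other bodies. Let $t_*\in[0,\infty]$ be the first time at which
$\si\in\partial\D$ or $r=R$.

\begin{lemma}\label{bounds}
If $\La$ is large, the solution exists up to time $t_*$. Until then, the
velocities of the bodies $j\ge4$ and of the center of mass of the triple
change by at most $1$, and
\begin{gather}
|w|\le2\sqrt\de,\quad|\om|\le2\de,\quad|h-\eta|\le\eta_0/2,\quad
r^2\|f\|\le\de^2,\label{b1}\\
-3W_0\le r^2\ddot r\le-W_0/2,\qquad r\le C(1+t),\label{b2}\\
\|f\|\le\frac{Cr}{\La^3(1+t)^3},\qquad
|\dot h|\le\frac C{\La^3(1+t)^2}.\label{b3}
\end{gather}
If $\dot r$ vanishes before $t_*$, then up to time $t_*$ we also have
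\begin{equation}\label{b4}
r\le C(1+t)^{2/3},\qquad|J-1|\le C\La^{-3}.
\end{equation}
\end{lemma}
\begin{proof}
Assume that \eqref{b1} and the bound on the velocities hold on an interval
$[0,t_1]$ with $t_1\le t_*$. We show that they hold strictly there. This
suffices, since they hold strictly at $t=0$ and the bounds exclude
singularities.

The first part of \eqref{b2} follows from \eqref{energy}. It makes $r$
concave, which gives the second part. So for large $\La$, all mutual
distances outside the triple are at least $\La(1+t)/2$. The velocities in
question then change by $O(\La^{-2})$, and the bound on $f$ in \eqref{b3}
holds. Since $\|\dot q\|^2=2h+2W/r\le C$ and
$\dot h=\langle\dot q,f\rangle$, we get the bound on $\dot h$. Thus
$|h-\eta|$ and $r^2\|f\|$ are $O(\La^{-3})$.

Next, $|\dot J|\le Cr^2\La^{-3}(1+t)^{-3}$. While $r$ increases, this and
\eqref{b2} give $|J(t)-1|\le C\La^{-3}r(t)^{1/2}$. Suppose now that
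$\dot r$ vanishes at some time. Before that time $\dot r^2-6W_0/r$ is
nondecreasing, hence negative, and after it $r$ decreases. This gives the
first bound in \eqref{b4}, and integration of $\dot J$ gives the second. In
both cases $|\om|\le R^{-1/2}+C\La^{-3}<2\de$.

By \eqref{mcg}, $v'>0$ when $v^2\ge6W_0$, so $v\ge-\sqrt{6W_0}$. Suppose
that $|w|$ reaches $2\sqrt\de$. Then it goes from $\sqrt\de$ to
$2\sqrt\de$ along an arc of the shape curve on which $|w|\ge\sqrt\de$. Let
$l$ be the arclength. By \eqref{mcg}, on this arc $d|w|/dl\le C_1$ and the
geodesic curvature is at most $C_1/\sqrt\de$, with $C_1$ independent of
$\de$. The first bound shows that the arc has length at least
$\sqrt\de/C_1$. The second gives
$d^2\varrho/dl^2\ge\frac12-C_1\sqrt\de\ge\frac14$. As
$0\le\varrho\le\de^2/2$, the length is at most $4\de$. For small $\de$ these
estimates are incompatible.
\end{proof}

We now use a shooting argument of Wa\.zewski type.

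\begin{proposition}\label{shoot}
For every large $n$ there is $(\varsigma_n,\eta_n)$ for which $t_*=n$,
$r(n)=R$ and $\si(n)=\si_*$.
\end{proposition}
\begin{proof}
If $\si(t_*)\in\partial\D$, then $\varrho'\ge0$ at that time. In case
$\varrho'=0$, equations \eqref{mcg} and \eqref{b1} give
\[\varrho''\ge\tfrac12|w|^2-4\de^2|w|+c_0\de^2-\de^3>0.\]
If $r(t_*)=R$, then $v^2\ge W_0$ by \eqref{energy}, \eqref{b1} and the
choice of $\eta_0$. In either case the solution leaves
$\{\si\in\D,\ r\ge R\}$ immediately after $t_*$. Therefore
$\bar t=\min\{t_*,n+1\}$ is continuous in $(\varsigma,\eta)$.

For each $\eta$, the map $\varsigma\mapsto\si(\bar t)$ sends $\D$ to itself
and is the identity on $\partial\D$. By the continuation theorem for the
degree \cite{LS}, the set of $(\varsigma,\eta)$ with $\si(\bar t)=\si_*$
contains a connected set $Z$ meeting both $\{\eta=\eta_0\}$ and
$\{\eta=-\eta_0\}$. On $Z$, either $\bar t=n+1$ or $r(\bar t)=R$.

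For $\eta=\eta_0$ we have $h>0$, so $v^2\ge W_0$ and $r$ increases. At such
points of $Z$ we get $\bar t=n+1$. For $\eta=-\eta_0$ we have
$h\le-\eta_0/2$, so $r\le4W_0/\eta_0$. Then \eqref{b2} bounds $\ddot r$ by a
negative constant, and $\bar t\le C$. Hence for $n>C$ there is a point of
$Z$ with $\bar t=n$.
\end{proof}

Let $y^n$ be the regularized $N$-body solution given by Proposition
\ref{shoot}, and let $q^n$ be the relative configuration of its triple.
Let $t_n<n$ be the time at which $r$ is largest. By \eqref{b2}, both
$r(t_n)$ and $t_n$ tend to infinity. Since $v(t_n)=0$, \eqref{energy} gives
$h(t_n)\to0$. Then $h(n)\to0$ by \eqref{b3}.

Pass to a subsequence along which $(\varsigma_n,\eta_n)$ and
$(q^n(n),\dot q^n(n))$ converge. By \eqref{b3}, the curves $q^n(n+\cdot)$
converge on compact subsets of $]-\infty,0]$ to a zero energy solution of
the three-body problem. It satisfies $\si\in\D$ and the bounds on $w$ and
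$\om$ in \eqref{b1}. Hence $v^2\ge W_0$ along it, and $v$ stays negative.
So \eqref{box} holds on its backward orbit. Its state at time $0$ has $r=R$
and corresponds to the point of the graph $\cU^-$ over $(\si_*,J\om_*)$,
where $|J-1|\le C\La^{-3}$ by \eqref{b4}. If $\La$ is large, this state
belongs to $\cO$.

It follows that for large $n$ the triple of $y^n$ satisfies \eqref{sep} at
time $n+T$, since the tidal force on $[n,n+T]$ tends to zero. At that time
the blocks of the triple have speed at most $C$ and lie within $Cn$ of the
origin. Body $j\ge4$ has velocity within $2$ of $(j-3)\La$, and position
within $2n$ of $(j-3)\La n$. Thus for large $\La$ and $n$ the whole
partition $P$ satisfies \eqref{sep}. The same is true for all regularized
solutions with initial condition close to that of $y^n$.

Among these choose one, $x^n$, that has no collisions and whose initial
condition is within $1/n$ of that of $y^n$. By Lemma \ref{pairs}(a) and
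Theorem \ref{MS}, it belongs to $\cC$ and the sequence $a(x^n)$ is bounded.
Moreover, two blocks of the triple separate with speed at least $\ka/2$.
Along a subsequence we get $a(x^n)\to b$, where $b_1,b_2,b_3$ are not all
equal.

Finally, let $x$ be the solution with the limit initial condition. The
bounds of Lemma \ref{bounds}, including \eqref{b4}, hold for $y^n$ on
$[0,n]$ and pass to the limit. So $x$ is a motion, the shape of its triple
stays in $\D$, and $r\le C(1+t)^{2/3}$. All mutual distances outside the
triple are of order $t$, and $x\in\cC$ by Theorem \ref{MS}. As
$t_n\to\infty$, we have $\dot r\ge0$ along $x$. By \eqref{b2}, $r\to\infty$
and $\dot r^2-W_0/r$ is nonincreasing, hence nonnegative. Therefore $r$ is
of order $t^{2/3}$, and so are the three sides of the triangle. The first
three components of $a(x)$ are equal, so $b\ne a(x)$. This proves (d).
\qed

\end{document}
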